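\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy and the spectral radius of nonnegative tensors]{An elementary proof of the entropic characterization of the spectral radius of nonnegative tensors}
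\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{15A42, 15A69, 15A80.}
\keywords{Nonnegative tensors, spectral radius, occupation measure, entropy, tropical spectral radius.}

\begin{abstract}
Friedland and Gaubert expressed the logarithm of the spectral radius of a nonnegative tensor as the maximum of an entropy over occupation measures. We give a short proof of their theorem which starts from the definition of an eigenvalue and uses only compactness and the inequality $\log s\le s-1$. One construction yields a maximizer for every tensor with positive spectral radius, whether reducible or not. The same argument gives their combinatorial formula for the tropical spectral radius.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
The logarithm of the Perron root of a nonnegative matrix is the value of an entropy maximization problem. Results of this kind go back to Parry \cite{Par64} and to Donsker and Varadhan \cite{DV75}. Eigenvalues of tensors were introduced in \cite{Lim05,Qi05}, and their Perron--Frobenius theory was developed in \cite{CPZ08,YY10,FGH13}. Friedland and Gaubert \cite[Theorem~19]{FG20} showed that the entropic formula holds for all nonnegative tensors, and they identified a maximizer in the weakly irreducible case.

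We know of two approaches to their theorem. The proof in \cite{FG20} builds on the Perron--Frobenius theory of tensors. It combines the log-convexity of the spectral radius (see also \cite{ZQLX13}) with a first order perturbation formula, obtained from the implicit function theorem. A density argument then treats measures with smaller support, and a limit of optimal measures treats reducible tensors.

The second approach, indicated in \cite[Figure~1]{FG20} and \cite[\S1.3]{FG23}, is to dualize the Collatz--Wielandt formula. It takes that formula as an input and requires a minimax or strong duality theorem. Anantharam and Borkar \cite{AB17} carried out an argument of this type for risk-sensitive control. We also mention the entropic formula of Chao and Yu \cite[Proposition~5.4]{CY24} for uniform hypergraphs. There the tensor is symmetric, so that its spectral radius is the maximum of a form.

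\subsection{Main results}
We prove the theorem of Friedland and Gaubert in full (Theorem~\ref{thm:main}), without convex duality, log-convexity, perturbation formulas or fixed point theorems. No result on tensors is assumed.

The proof rests on one identity. The entropy of an occupation measure does not change under a diagonal similarity of the tensor, because all the marginals of the measure are equal. A positive approximate eigenvector makes the tensor substochastic, up to a scalar, and this gives the upper bound. A nonnegative eigenvector makes it stochastic on the support of that vector, and any stationary distribution then gives equality. Both vectors come from a single extremal problem. The entropic formula is thus obtained from Lemma~\ref{lem:perron}, Lemma~\ref{lem:identity} and two short paragraphs.

The ingredients are classical. Lemma~\ref{lem:perron} is known \cite{Nus86,CPZ08,YY10}, and we prove it by applying the extremal argument of Wielandt \cite{Wie50} to the usual positive perturbation. The maximizer is the measure of Parry \cite{Par64}, as extended to tensors in \cite{FG20}. Comparing other measures with it through the Gibbs inequality is standard for Markov shifts. The cancellation due to equal marginals appears in \cite{AB17}, and it is used in \cite{FG20} to evaluate the entropy of the maximizer. Our contribution is to show that this cancellation, applied to every occupation measure and to vectors that may have zero coordinates, proves the whole theorem.

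\subsection{Organization of the paper}
Notation is fixed in \S\ref{sec:def}. The eigenvectors are constructed in \S\ref{sec:perron}, and the entropic characterization is proved in \S\ref{sec:entropy}. In \S\ref{sec:trop} we apply the same argument to the tropical spectral radius.

\section{Definitions}\label{sec:def}

Let $n\ge1$ and $d\ge2$, and put $m=d-1$ and $[n]=\{1,\dots,n\}$. We write $\Pi_n$ for the set of probability vectors in $\R^n$, and $\1$ for the vector of ones. Inequalities between vectors are coordinatewise, and $\x>\0$ means that every coordinate is positive. For $\alpha=(\alpha_1,\dots,\alpha_m)\in[n]^m$ we set
\[
\x^\alpha=x_{\alpha_1}\cdots x_{\alpha_m},\qquad \x^{\circ m}=(x_1^m,\dots,x_n^m)^\top .
\]

Throughout, $\cT=[t_{i\alpha}]$, with $i\in[n]$ and $\alpha\in[n]^m$, is a nonnegative tensor of order $d$. It is \emph{partially symmetric}: $t_{i\alpha}$ does not change when the entries of $\alpha$ are permuted. Put
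\[
\cT(\x)_i=\sum_\alpha t_{i\alpha}\x^\alpha .
\]
A number $\zeta\in\C$ is an \emph{eigenvalue} of $\cT$ if $\cT(\z)=\zeta\z^{\circ m}$ for some $\z\in\C^n\setminus\{\0\}$. The \emph{spectral radius} $\rho=\rho(\cT)$ is the largest modulus of an eigenvalue. Its existence is part of Lemma~\ref{lem:perron}.

The digraph of $\cT$ has vertex set $[n]$, and has an edge $(i,j)$ when $t_{i\alpha}>0$ for some $\alpha$ containing $j$. We call $\cT$ \emph{weakly irreducible} if this digraph is strongly connected and $\cT\neq0$. The last condition is automatic for $n\ge2$.

An \emph{occupation measure} is a nonnegative partially symmetric tensor $\mu=[\mu_{i\alpha}]$ of total mass $1$ such that
\begin{equation}\label{eq:balance}
p_j:=\sum_\alpha\mu_{j\alpha}=\sum_i\ \sum_{\alpha:\,\alpha_1=j}\mu_{i\alpha},\qquad j\in[n].
\end{equation}
By partial symmetry, all $d$ marginals of $\mu$ are then equal to $\p=(p_1,\dots,p_n)^\top$. The set $\Omega$ of occupation measures is nonempty, as it contains the uniform distribution. For $\mu\in\Omega$ define
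\[
H(\mu)=\sum_{i,\alpha}\mu_{i\alpha}\log\frac{p_i\,t_{i\alpha}}{\mu_{i\alpha}}\ \in[-\infty,\infty).
\]
In sums weighted by $\mu$, the terms with $\mu_{i\alpha}=0$ are omitted, and $\log0=-\infty$.

\begin{rem}
In the arXiv text of \cite{FG20}, the right-hand side of \eqref{eq:balance} carries a factor $d-1$. This is a misprint, since summing over $j$ would give $1=d-1$. Our definition is the one used by the same authors when they restate their theorem in \cite[\S1.3]{FG23}.
\end{rem}

\section{The spectral radius of a nonnegative tensor}\label{sec:perron}

\subsection{Arbitrary nonnegative tensors}

\begin{lemma}\label{lem:perron}
The spectral radius $\rho$ of $\cT$ exists and has the following properties.
\begin{enumerate}
\item[(a)] There is $\bv\in\Pi_n$ with $\cT(\bv)=\rho\,\bv^{\circ m}$.
\item[(b)] For every $\lambda>\rho$ there is $\x>\0$ with $\cT(\x)\le\lambda\x^{\circ m}$.
\end{enumerate}
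\end{lemma}

\begin{proof}
For $\eps>0$ consider the pairs $(\lambda,\x)\in[0,\infty)\times\Pi_n$ satisfying the homogeneous inequalities
\begin{equation}\label{eq:wielandt}
\cT(\x)+\eps(x_1+\dots+x_n)^m\1\ \ge\ \lambda\x^{\circ m}.
\end{equation}
They form a nonempty compact set, as some $x_i$ is at least $1/n$. Choose such a pair $(\lambda_\eps,\x_\eps)$ with $\lambda_\eps$ maximal. Suppose that the $j$th inequality is strict for this pair, and increase $x_j$ slightly. The $j$th inequality stays strict. The others become strict, because their left sides increase while their right sides do not change. After rescaling $\x$ we can therefore increase $\lambda$, a contradiction. Hence
\begin{equation}\label{eq:eps}
\cT(\x_\eps)+\eps\1=\lambda_\eps\x_\eps^{\circ m},\qquad\text{and in particular }\x_\eps>\0 .
\end{equation}

As $\eps\searrow0$, the numbers $\lambda_\eps$ decrease to a limit $r\ge0$, and any limit point $\bv$ of $\x_\eps$ satisfies $\cT(\bv)=r\bv^{\circ m}$. Now let $\cT(\z)=\zeta\z^{\circ m}$, with $\z$ scaled so that its vector of moduli $|\z|$ lies in $\Pi_n$. By the triangle inequality, $(|\zeta|,|\z|)$ satisfies \eqref{eq:wielandt} for every $\eps$, so $|\zeta|\le r$. Thus $r=\rho$, which proves (a). For (b), use \eqref{eq:eps} with $\lambda_\eps\le\lambda$.
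\end{proof}

Part (a) contains the familiar fact that a stochastic matrix $Q$ has a \emph{stationary distribution}, that is, a probability vector $\p$ with $Q^\top\p=\p$. Indeed, for $d=2$ it gives a probability vector with $Q^\top\p=r\p$, and summing the coordinates shows that $r=1$.

\subsection{Weakly irreducible tensors}
The explicit maximizer of \cite{FG20} is written in terms of two vectors $\uu$ and $\w$, whose existence is known \cite{FGH13,FG20}. We include a proof for completeness. It is not needed for the entropic formula itself.

\begin{lemma}\label{lem:uw}
Let $\cT$ be weakly irreducible. Then $\rho>0$, and there is $\uu>\0$, unique up to a scalar factor, with $\cT(\uu)=\rho\,\uu^{\circ m}$. Let $A=\diag(\uu)^{-(d-2)}D\cT(\uu)$, where $D\cT$ is the Jacobian matrix. There is a unique $\w\ge\0$ with
\begin{equation}\label{eq:w}
A^\top\w=m\rho\,\w,\qquad \w^\top\uu=1,
\end{equation}
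and this vector is positive.
\end{lemma}

\begin{proof}
For $\eps\le1$, let $\y$ be the multiple of $\x_\eps$ whose least coordinate is $1$. If $t_{i\alpha}>0$ and $\alpha$ contains $j$, then $t_{i\alpha}y_j\le t_{i\alpha}\y^\alpha\le\lambda_1y_i^m$ by \eqref{eq:eps}. Following paths from a vertex where $\y$ equals $1$, we bound $\y$ independently of $\eps$. So the limit point $\uu:=\bv$ is positive, and $\rho>0$ because $\cT\ne0$.

Let $\uu'$ be another positive eigenvector for $\rho$, scaled so that $\uu'\le\uu$ with equality in some coordinate. If $u'_i=u_i$, then $\cT(\uu')_i=\cT(\uu)_i$, which forces $u'_j=u_j$ for every edge $(i,j)$. Hence $\uu'=\uu$.

The matrix $A$ has the same digraph as $\cT$, and $A\uu=m\rho\,\uu$ by Euler's identity. What we have just proved, applied to $A^\top$, gives a positive eigenvector for $\rho(A^\top)$, unique up to scaling. Pairing it with $\uu$ shows that $\rho(A^\top)=m\rho$. Finally, every nonnegative solution of \eqref{eq:w} is positive, since $w_i>0$ implies $w_j>0$ for every edge $(i,j)$.
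\end{proof}

\section{Entropic characterization of the spectral radius}\label{sec:entropy}

\begin{theorem}[Friedland and Gaubert {\cite[Theorem~19]{FG20}}]\label{thm:main}
For every nonnegative partially symmetric tensor $\cT$,
\begin{equation}\label{eq:main}
\log\rho(\cT)=\max_{\mu\in\Omega}H(\mu).
\end{equation}
If $\cT$ is weakly irreducible, and $\uu,\w$ are as in Lemma~\ref{lem:uw}, then
\begin{equation}\label{eq:mustar}
\mu^\star_{i\alpha}=\frac1{\rho(\cT)}\,w_i\,u_i^{-(d-2)}\,t_{i\alpha}\,\uu^\alpha
\end{equation}
is an occupation measure with the same support as $\cT$, and it is the unique maximizer.
\end{theorem}

Uniqueness is not part of the statement in \cite{FG20}; it is stated in \cite[\S1.3]{FG23}. All the assertions follow from the next identity.

\begin{lemma}\label{lem:identity}
Let $\mu\in\Omega$ have marginal $\p$. Let $\lambda>0$, and let $\x\ge\0$ be positive on the support of $\p$. Put
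\[
\nu_{i\alpha}=p_i\,\frac{t_{i\alpha}\x^\alpha}{\lambda x_i^m}\quad\text{if }p_i>0,\qquad \nu_{i\alpha}=0\quad\text{otherwise}.
\]
Then
\begin{equation}\label{eq:identity}
H(\mu)=\log\lambda+\sum_{i,\alpha}\mu_{i\alpha}\log\frac{\nu_{i\alpha}}{\mu_{i\alpha}} .
\end{equation}
\end{lemma}

\begin{proof}
If $\mu_{i\alpha}>0$, then $\p$, and hence $\x$, is positive at $i,\alpha_1,\dots,\alpha_m$. So
\[
\log\frac{\nu_{i\alpha}}{\mu_{i\alpha}}=\log\frac{p_it_{i\alpha}}{\mu_{i\alpha}}-\log\lambda+\sum_{k=1}^m(\log x_{\alpha_k}-\log x_i).
\]
Average this with respect to $\mu$. The last sum has mean zero, because $\alpha_k$ and $i$ both have distribution $\p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The upper bound.} Let $\mu\in\Omega$ and $\lambda>\rho$, and take $\x$ from Lemma~\ref{lem:perron}(b). Then $\sum_\alpha\nu_{i\alpha}\le p_i$, so $\nu$ has total mass at most $1$. By \eqref{eq:identity} and $\log s\le s-1$,
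\begin{equation}\label{eq:gibbs}
H(\mu)-\log\lambda\ \le\sum_{i,\alpha:\ \mu_{i\alpha}>0}(\nu_{i\alpha}-\mu_{i\alpha})\ \le\ 0 .
\end{equation}
Hence $H(\mu)\le\log\rho$. This already proves \eqref{eq:main} when $\rho=0$.

\emph{The bound is attained.} Let $\rho>0$, take $\bv$ from Lemma~\ref{lem:perron}(a), and let $S$ be its support. For $i,j\in S$ put
\[
P_{i\alpha}=\frac{t_{i\alpha}\bv^\alpha}{\rho\,v_i^m},\qquad q_{ij}=\sum_{\alpha:\,\alpha_1=j}P_{i\alpha}.
\]
We have $\sum_\alpha P_{i\alpha}=1$, and $P_{i\alpha}=0$ unless $\alpha\in S^m$. So $Q=[q_{ij}]$ is a stochastic matrix on $S$. Let $\p$ be a stationary distribution of $Q$. Put $\mu_{i\alpha}=p_iP_{i\alpha}$ for $i\in S$, and $\mu_{i\alpha}=0$ for $i\notin S$. This tensor is partially symmetric, and its first two marginals are $\p$ and $Q^\top\p=\p$, extended by zero outside $S$. Thus $\mu\in\Omega$. For $\x=\bv$ and $\lambda=\rho$ we have $\nu=\mu$, so \eqref{eq:identity} gives $H(\mu)=\log\rho$. This proves \eqref{eq:main}.

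\emph{The weakly irreducible case.} Carry out the last construction with $\uu$ in place of $\bv$, so that $S=[n]$. By partial symmetry, the entries of $A$ are
\[
a_{ij}=\frac{m}{u_i^{m-1}u_j}\sum_{\alpha:\,\alpha_1=j}t_{i\alpha}\uu^\alpha=m\rho\,\frac{u_i\,q_{ij}}{u_j}.
\]
So \eqref{eq:w} says exactly that $(u_iw_i)_{i\in[n]}$ is a stationary distribution of $Q$, and by Lemma~\ref{lem:uw} there is no other. The maximizer constructed above is therefore $u_iw_iP_{i\alpha}=\mu^\star_{i\alpha}$. It has the same support as $\cT$ because $\uu,\w>\0$.

Conversely, let $\mu$ be any maximizer, with marginal $\p$. For $\x=\uu$ and $\lambda=\rho$, the tensor $\nu_{i\alpha}=p_iP_{i\alpha}$ has mass $1$, and equality holds throughout \eqref{eq:gibbs}. Since $\log s=s-1$ only for $s=1$, we get $\nu=\mu$ on the support of $\mu$, and hence everywhere. Then \eqref{eq:balance} reads $Q^\top\p=\p$, so $\mu=\mu^\star$.
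\end{proof}

\begin{example}
Let $n=2$, $d=3$ and $\cT(\x)=(x_1^2+x_2^2,\ x_2^2)^\top$, so that $\rho=1$. No positive vector satisfies $\cT(\x)\le\x^{\circ2}$, which is why Lemma~\ref{lem:perron}(b) requires $\lambda>\rho$. The upper bound uses $\x=(1,\delta)^\top$ and $\lambda=1+\delta^2$ with $\delta\searrow0$. The eigenvector $\bv=(1,0)^\top$ yields the maximizer with $\mu_{111}=1$.
\end{example}

\section{Tropical spectral radius of nonnegative tensors}\label{sec:trop}

For $\x\ge\0$ put $\cT_\trop(\x)_i=\max_\alpha t_{i\alpha}\x^\alpha$. The \emph{tropical spectral radius} $\rho_\trop$ is the largest $\lambda$ such that $\cT_\trop(\bv)=\lambda\bv^{\circ m}$ for some $\bv\in\Pi_n$. Lemma~\ref{lem:perron} holds for $\cT_\trop$ and $\rho_\trop$, with the same proof. Indeed, $\cT_\trop$ is continuous, order preserving and homogeneous of degree $m$, and the triangle inequality is not needed because only nonnegative eigenvectors are considered.

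An \emph{$m$-cycle} $\gamma$ consists of a nonempty set $V\subseteq[n]$ and a tuple $\alpha(i)\in V^m$ for each $i\in V$, such that the multigraph with edges $(i,\alpha(i)_k)$, $k\in[m]$, is strongly connected. Let $\pi>\0$ be the stationary distribution of the random walk that follows each outgoing edge with probability $1/m$. The \emph{weight} of $\gamma$ is
\[
W(\gamma)=\prod_{i\in V}t_{i\alpha(i)}^{\pi_i}.
\]

\begin{theorem}[Friedland and Gaubert {\cite[Theorem~26]{FG20}}]
The tropical spectral radius of $\cT$ is the largest weight of an $m$-cycle.
\end{theorem}

\begin{proof}
Stationarity means that $\sum_{i\in V}\pi_i\,\#\{k:\alpha(i)_k=j\}=m\pi_j$ for all $j\in V$. Hence, for every $\x$ that is positive on $V$,
\begin{equation}\label{eq:tropid}
W(\gamma)=\prod_{i\in V}\Big(\frac{t_{i\alpha(i)}\x^{\alpha(i)}}{x_i^m}\Big)^{\pi_i}.
\end{equation}
Taking $\x$ from the tropical form of Lemma~\ref{lem:perron}(b) gives $W(\gamma)\le\lambda$ for every $\lambda>\rho_\trop$. So $W(\gamma)\le\rho_\trop$, which settles the case $\rho_\trop=0$.

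If $\rho_\trop>0$, we argue as in \cite{FG20}. Let $\bv$ be a tropical eigenvector for $\rho_\trop$, with support $S$. For each $i\in S$ choose $\alpha(i)$ with $t_{i\alpha(i)}\bv^{\alpha(i)}=\rho_\trop v_i^m>0$. Then $\alpha(i)\in S^m$. The resulting multigraph on $S$ has a strongly connected component that no edge leaves. This component is an $m$-cycle, and its weight is $\rho_\trop$ by \eqref{eq:tropid} with $\x=\bv$.
\end{proof}

\begin{thebibliography}{ZQLX13}

\bibitem[AB17]{AB17}
V.~Anantharam and V.~S. Borkar, A variational formula for risk-sensitive reward, \emph{SIAM J. Control Optim.} 55 (2017), 961--988; arXiv:1501.00676.

\bibitem[CPZ08]{CPZ08}
K.~C. Chang, K.~Pearson and T.~Zhang, Perron--Frobenius theorem for nonnegative tensors, \emph{Commun. Math. Sci.} 6 (2008), 507--520.

\bibitem[CY24]{CY24}
T.-W. Chao and H.-H.~H. Yu, When entropy meets Tur\'an: new proofs and a hypergraph Tur\'an theorem, arXiv:2412.08075.

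\bibitem[DV75]{DV75}
M.~D. Donsker and S.~R.~S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Nat. Acad. Sci. U.S.A.} 72 (1975), 780--783.

\bibitem[FG20]{FG20}
S.~Friedland and S.~Gaubert, Spectral inequalities for nonnegative tensors and their tropical analogues, \emph{Vietnam J. Math.} 48 (2020), 893--928; arXiv:1804.00204. We follow the numbering of the arXiv text.

\bibitem[FG23]{FG23}
S.~Friedland and S.~Gaubert, Complexity of geometric programming in the Turing model and application to nonnegative tensors, arXiv:2301.10637, version of March 2025.

\bibitem[FGH13]{FGH13}
S.~Friedland, S.~Gaubert and L.~Han, Perron--Frobenius theorem for nonnegative multilinear forms and extensions, \emph{Linear Algebra Appl.} 438 (2013), 738--749.

\bibitem[Lim05]{Lim05}
L.-H. Lim, Singular values and eigenvalues of tensors: a variational approach, in \emph{Proc. IEEE CAMSAP 2005}, 129--132.

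\bibitem[Nus86]{Nus86}
R.~D. Nussbaum, Convexity and log convexity for the spectral radius, \emph{Linear Algebra Appl.} 73 (1986), 59--122.

\bibitem[Par64]{Par64}
W.~Parry, Intrinsic Markov chains, \emph{Trans. Amer. Math. Soc.} 112 (1964), 55--66.

\bibitem[Qi05]{Qi05}
L.~Qi, Eigenvalues of a real supersymmetric tensor, \emph{J. Symbolic Comput.} 40 (2005), 1302--1324.

\bibitem[Wie50]{Wie50}
H.~Wielandt, Unzerlegbare, nicht negative Matrizen, \emph{Math. Z.} 52 (1950), 642--648.

\bibitem[YY10]{YY10}
Y.~Yang and Q.~Yang, Further results for Perron--Frobenius theorem for nonnegative tensors, \emph{SIAM J. Matrix Anal. Appl.} 31 (2010), 2517--2530.

\bibitem[ZQLX13]{ZQLX13}
L.~Zhang, L.~Qi, Z.~Luo and Y.~Xu, The dominant eigenvalue of an essentially nonnegative tensor, \emph{Numer. Linear Algebra Appl.} 20 (2013), 929--941.

\end{thebibliography}

\end{document}
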